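\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A Short Proof of the Query Lower Bound for Almost Envy-Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players can always divide indivisible goods in a way that is \emph{envy-free up to any good} (EFX), but finding such a division can be expensive. Plaut and Roughgarden proved that with $2k+1$ goods, a deterministic algorithm needs $\Omega\big(\frac1k\binom{2k+1}{k}\big)$ value queries, even if the players have the same submodular valuation. We give a short, self-contained proof of this theorem. The value of a bundle records when a walk last visited it, and the only EFX allocation lies at the end of the walk. To defeat an algorithm, the walk keeps moving through bundles that have not been queried. The proof needs neither a separation game nor an Erd\H{o}s--Ko--Rado theorem. The same valuations also yield the randomized lower bound of Plaut and Roughgarden, improved by a factor of order $k^{3/2}$.
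\end{abstract}

\section{Introduction}\label{sec:intro}

When two children share a cake, one cuts and the other chooses. The cutter has an easy job: she makes two pieces that she likes equally. If the children share a box of toys instead, two equally good piles may not exist. The cutter can still aim for two piles such that each is at least as good as the other with any one toy taken out. Such a division is called \emph{envy-free up to any good} (EFX)~\cite{CKM}.

How hard is the cutter's job now? Plaut and Roughgarden~\cite{PR} showed that she can always succeed, but that she may have to evaluate exponentially many piles first. In contrast, the weaker guarantee of envy-freeness up to one good can be achieved in polynomial time~\cite{LMMS}. This paper gives an elementary proof of their lower bound.

\subsection{Prior work}\label{sec:prior}

The proof in~\cite{PR} first reduces local search on the Odd graph $K(2k+1,k)$ to finding an EFX allocation. It then invokes the separation game of Llewellyn et al.~\cite{LTT}, which bounds the cost of local search by the boundary sizes of certain vertex sets. The boundaries are estimated using an inequality of Zheng, which rests on the cross-intersecting Erd\H{o}s--Ko--Rado theorem of Matsumoto and Tokushige~\cite{MT}. A computation with binomial coefficients finishes the argument. For randomized algorithms, \cite{PR} applies a theorem of Dinh and Russell~\cite{DR} on vertex-transitive graphs.

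Dobzinski et al.~\cite{DFK} had earlier studied local search on the Odd graph. They combined an adversary with an edge-isoperimetric inequality, and obtained the smaller bound $\Omega(2^{3k/4}/k)$. Goldberg et al.~\cite{GHH} proved that finding an EFX allocation for two identical submodular players is PLS-complete, and noted that their reduction also yields an exponential query bound.

The most direct route to the full theorem that we can assemble from the literature keeps the separation game, and estimates boundaries using the expansion of vertex-transitive graphs~\cite{BS}. Eppstein et al.~\cite{EFM} use this expansion to bound the treewidth of Kneser graphs.

\subsection{Our contributions}\label{sec:contributions}

We prove the two bounds in Table~\ref{tbl:results} from first principles. The first is the main lower bound of~\cite{PR} (Theorem~3.3 there), and the second strengthens its randomized counterpart (Theorem~3.6 there).

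\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{c|c|c}
 & Plaut and Roughgarden~\cite{PR} & This paper \\
\hline
deterministic & $\Omega\big(|V|/k\big)$ & $|V|/(4k+2)$ \quad (Thm.~\ref{thm:det}) \\
\hline
randomized & $\Omega\big(\sqrt{|V|}/k^2\big)$ & $\sqrt{|V|/(2k+1)}-1$ \quad (Thm.~\ref{thm:rand})
\end{tabular}
\caption{Lower bounds on the number of value queries, for two players with identical submodular valuations over $2k+1$ goods. Here $|V|=\binom{2k+1}{k}$.}
\label{tbl:results}
\end{table}

\subsubsection{What makes the proof shorter}

The adversary in the separation game builds its function piece by piece. Whenever the queries cut off a region, it must supply values there that create no local maximum, and then recurse on what remains. Our adversary holds a complete instance at all times, described by one walk, and its only move is to make the walk longer. \emph{Every} walk that visits all vertices describes an instance with a unique solution, so cut-off regions need no attention. The one fact we need about deleting vertices is that a small number of deletions leaves a component with more than half of the vertices. This follows from a union bound, with no boundary estimates.

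\subsubsection{Ideas taken from earlier work}

The use of the Odd graph, and the three-case form of our valuations, come from~\cite{PR}. Functions defined by the visit times of a walk go back to Aldous~\cite{Aldous}, and are standard in randomized lower bounds~\cite{Aaronson,DR,BCR,BR}. Adversaries that extend a hidden path appear in Hirsch et al.~\cite{HPV}. Staying in the largest unqueried component is the strategy of~\cite{LTT}, and our walk moves like the robber in the game of Seymour and Thomas~\cite{ST}. Lemmas~\ref{lem:path} and~\ref{lem:large} are a form of the familiar averaging argument for symmetric graphs (see~\cite{BS}). Joining random vertices by short paths, as we do for the randomized bound, follows~\cite{DR,BCR}; we analyze this construction by a standard hybrid argument instead of the relational adversary method. Our contribution is to combine these ideas so that the whole proof becomes short. We use no result from these papers as a black box.

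\section{Model}\label{sec:model}

There are two players and a set $M$ of $m=2k+1$ goods, where $k\geq1$. A \emph{bundle} is a subset of $M$. The players share a \emph{valuation} $v:2^M\to\mathbb{R}_{\geq0}$, which satisfies $v(\emptyset)=0$ and $v(S)\leq v(S')$ for $S\subseteq S'$. It is \emph{submodular} if
\[
v(S\cup\{g\})-v(S)\ \geq\ v(S'\cup\{g\})-v(S')
\qquad\text{whenever } S\subseteq S' \text{ and } g\notin S'.
\]
An \emph{allocation} is a partition of $M$ into two bundles, one per player. Since the valuations are identical, we ignore which player gets which bundle.

\begin{definition}
An allocation $(A,B)$ is \emph{EFX} if $v(A)\geq v(B\setminus\{g\})$ for all $g\in B$, and $v(B)\geq v(A\setminus\{g\})$ for all $g\in A$.
\end{definition}

An algorithm learns about $v$ only through adaptive \emph{value queries}: it names a bundle $S$ and is told $v(S)$. Let $D[EFX_{id}(2,m)]$ be the least $T$ such that some deterministic algorithm making at most $T$ queries finds an EFX allocation for every submodular $v$. Define $R[EFX_{id}(2,m)]$ in the same way for randomized algorithms that succeed with probability at least $2/3$ on every such $v$. Allowing general or distinct valuations can only make the problem harder.

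By padding, we may assume that an algorithm makes exactly $T$ queries and then outputs an allocation, whatever answers it receives.

\section{Query complexity lower bound}\label{sec:lower-bound}

Section~\ref{sec:walks} turns walks into valuations, and Section~\ref{sec:large} shows that a few queries leave a walk plenty of room to move. Section~\ref{sec:det} deduces the main theorem. Section~\ref{sec:rand} treats randomized algorithms.

The \emph{Odd graph} $G$ has as its vertex set $V$ the bundles of size $k$, and two vertices are adjacent when they are disjoint. If two vertices differ by exchanging one good, then the complement of their union is a common neighbor. Any vertex can be turned into any other by at most $k$ exchanges. Hence $G$ is connected, and every shortest path has at most $2k+1=m$ vertices.

\subsection{Valuations from walks}\label{sec:walks}

A \emph{covering walk} is a walk $W=(S_1,\dots,S_\ell)$ in $G$ that visits every vertex at least once. One exists because $G$ is connected. For $S\in V$, let $\tau(S)=\max\{i:S_i=S\}$ be the time of the last visit to $S$, and define
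\[
v_W(S)=
\begin{cases}
|S| & \text{if } |S|<k,\\
k-2^{-\tau(S)} & \text{if } |S|=k,\\
k & \text{if } |S|>k.
\end{cases}
\]
Note that \emph{extending the walk changes the values of only those vertices that are appended to it.}

\begin{lemma}\label{lem:walk}
For every covering walk $W=(S_1,\dots,S_\ell)$, the function $v_W$ is a submodular valuation, and its only EFX allocation is $(S_\ell,M\setminus S_\ell)$.
\end{lemma}

\begin{proof}
We have $v_W(\emptyset)=0$. The gain from adding a good to $S$ is $1$ if $|S|<k-1$, lies in $[\frac12,1)$ if $|S|=k-1$, lies in $(0,\frac12]$ if $|S|=k$, and is $0$ if $|S|>k$. These gains are nonnegative and do not increase with $|S|$, so $v_W$ is a submodular valuation.

Consider an allocation $(A,B)$ with $|A|\leq k<|B|$. If $|A|<k$, then $B$ is still worth $k>v_W(A)$ after losing a good, so EFX fails. If $|A|=k$ and $A\neq S_\ell$, consider the vertex that follows the last visit to $A$. It is disjoint from $A$, so it equals $B\setminus\{g\}$ for some $g\in B$. It is visited later than $A$, so it is worth more, and EFX fails again. If $A=S_\ell$, then $A$ is the most valuable bundle of size $k$ and $B$ has the maximum value $k$, so EFX holds.
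\end{proof}

\subsection{Few queries leave a large component}\label{sec:large}

\begin{lemma}\label{lem:path}
Choose $X,Y\in V$ independently and uniformly, and let $P$ be a uniformly random shortest path from $X$ to $Y$. Then each bundle lies on $P$ with probability at most $m/|V|$.
\end{lemma}

\begin{proof}
Permuting the goods preserves $G$ and the distribution of $P$, and can send any vertex to any other. So all vertices lie on $P$ with the same probability. These $|V|$ probabilities add up to the expected number of vertices of $P$, which is at most $m$. Bundles outside $V$ never lie on $P$.
\end{proof}

For a set $Q$ of bundles, let $G-Q$ be the graph obtained by deleting the vertices that belong to $Q$. Call a connected component of $G-Q$ \emph{large} if it has more than $|V|/2$ vertices.

\begin{lemma}\label{lem:large}
If $|Q|<|V|/(2m)$, then $G-Q$ has a large component.
\end{lemma}

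\begin{proof}
By Lemma~\ref{lem:path} and a union bound, $P$ avoids $Q$ with probability greater than $1/2$. This remains true conditioned on some value of $X$. That vertex is joined to more than half of the vertices $Y$ by paths that avoid $Q$.
\end{proof}

\subsection{Deterministic query complexity}\label{sec:det}

We can now prove the main theorem. The idea is that an algorithm's next query depends only on its past answers. The walk may therefore look at that query, and move before it is answered.

\begin{theorem}\label{thm:det}
For two players with identical submodular valuations and every $k\geq1$,
\[
D[EFX_{id}(2,2k+1)]\ \geq\ \frac{1}{4k+2}\binom{2k+1}{k}.
\]
\end{theorem}

\begin{proof}
Let $\Gamma$ be a deterministic algorithm that makes $T<|V|/(2m)$ queries. We construct covering walks $W_0,\dots,W_T$ with the following property:
\begin{quote}
$W_t$ ends in a large component $C_t$ of $G-Q_t$, where $Q_t$ is the set of the first $t$ queries that $\Gamma$ makes on $v_{W_t}$.
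\end{quote}
Any covering walk serves as $W_0$, with $C_0=V$. Given $W_t$ with $t<T$, let $q$ be query number $t+1$ of $\Gamma$ on $v_{W_t}$. By Lemma~\ref{lem:large}, $G-(Q_t\cup\{q\})$ has a large component $C_{t+1}$. Both $C_t$ and $C_{t+1}$ contain more than half of $V$, so they share a vertex. Obtain $W_{t+1}$ by extending $W_t$ to this vertex along a path inside $C_t$. The path may pass through $q$, but it avoids $Q_t$. Thus the first $t$ answers do not change, and so neither do the first $t+1$ queries. Hence $Q_{t+1}=Q_t\cup\{q\}$, and $W_{t+1}$ has the property.

Finally, $|C_T|>|V|/2>1$, so the last vertex of $W_T$ has a neighbor in $C_T$. Append this neighbor to get a walk $W'$. The valuations $v_{W_T}$ and $v_{W'}$ agree on $Q_T$, so $\Gamma$ returns the same allocation for both. By Lemma~\ref{lem:walk}, they have no EFX allocation in common. Therefore $\Gamma$ fails on one of them.
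\end{proof}

\subsection{Randomized query complexity}\label{sec:rand}

Against a randomized algorithm the walk cannot foresee the next query, so it moves at random instead.

\begin{theorem}\label{thm:rand}
For two players with identical submodular valuations and every $k\geq1$,
\[
R[EFX_{id}(2,2k+1)]\ \geq\ \sqrt{\frac{1}{2k+1}\binom{2k+1}{k}}-1.
\]
\end{theorem}

\begin{proof}
Let $\Gamma$ make $T$ queries and succeed with probability at least $2/3$. Fix a covering walk $W_0$, and let $X_0$ be its last vertex. Choose $X_1,\dots,X_{T+1}\in V$ independently and uniformly. For $j=1,\dots,T+1$, use fresh randomness to choose a uniform shortest path $P_j$ from $X_{j-1}$ to $X_j$, and let $W_j$ be $W_{j-1}$ extended along $P_j$. The input is $v_{W_{T+1}}$. By Lemma~\ref{lem:walk}, $\Gamma$ succeeds only if the smaller bundle of its output is $X_{T+1}$.

Consider an imaginary run of $\Gamma$, with the same coins, in which the $t$th query $q_t$ is answered according to $v_{W_t}$. Its output depends only on the coins and $P_1,\dots,P_T$. It is thus independent of $X_{T+1}$, and is correct with probability at most $1/|V|$.

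The real and imaginary runs coincide unless $q_t$ lies on $P_j$ for some $1\leq t<j\leq T+1$. Fix such a pair. The query $q_t$ depends only on the coins and $P_1,\dots,P_{t-1}$. The path $P_j$ is independent of these, because its endpoints $X_{j-1}$ and $X_j$ are chosen after $X_{t-1}$, and it is distributed as in Lemma~\ref{lem:path}. So $q_t$ lies on $P_j$ with probability at most $m/|V|$. Summing over all pairs,
\[
\frac23\ \leq\ \Pr[\Gamma\text{ succeeds}]\ \leq\ \frac{1}{|V|}+\binom{T+1}{2}\frac{m}{|V|}\ \leq\ \frac{m(T+1)^2}{2|V|},
\]
where the last step uses $m\geq2$. Hence $T+1\geq\sqrt{|V|/m}$.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

We derived both query lower bounds for EFX from one family of valuations and one symmetry argument. The bounds hold even when the EFX allocation is promised to be unique. Outside Lemma~\ref{lem:walk}, we used only that the Odd graph is vertex-transitive and has short paths. The same proofs, applied to the function $\tau$, therefore give lower bounds for local search on any connected vertex-transitive graph of diameter $d\geq1$, with $d+1$ in place of $m$.

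In terms of the number of goods, Theorem~\ref{thm:det} gives $\Omega(2^m/m^{3/2})$, while $2^m$ queries reveal the entire valuation. It would be interesting to determine the correct power of $m$ by an equally short argument.

\begin{thebibliography}{99}

\bibitem{Aaronson}
S.~Aaronson.
Lower bounds for local search by quantum arguments.
\emph{SIAM Journal on Computing}, 35(4):804--824, 2006.

\bibitem{Aldous}
D.~Aldous.
Minimization algorithms and random walk on the $d$-cube.
\emph{Annals of Probability}, 11(2):403--413, 1983.

\bibitem{BS}
L.~Babai and M.~Szegedy.
Local expansion of symmetrical graphs.
\emph{Combinatorics, Probability and Computing}, 1(1):1--11, 1992.

\bibitem{BCR}
S.~Br\^anzei, D.~Choo, and N.~Recker.
The sharp power law of local search on expanders.
arXiv:2305.08269, 2023.

\bibitem{BR}
S.~Br\^anzei and N.~Recker.
Spectral lower bounds for local search.
arXiv:2403.06248, 2024.

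\bibitem{CKM}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
The unreasonable fairness of maximum Nash welfare.
In \emph{EC}, 2016.

\bibitem{DR}
H.~Dinh and A.~Russell.
Quantum and randomized lower bounds for local search on vertex-transitive graphs.
\emph{Quantum Information and Computation}, 10, 2010. arXiv:0806.3437.

\bibitem{DFK}
S.~Dobzinski, H.~Fu, and R.~Kleinberg.
On the complexity of computing an equilibrium in combinatorial auctions.
In \emph{SODA}, 2015. arXiv:1404.2041.

\bibitem{EFM}
D.~Eppstein, D.~Frishberg, and W.~Maxwell.
On the treewidth of Hanoi graphs.
In \emph{FUN}, 2020. arXiv:2005.00179.

\bibitem{GHH}
P.~W. Goldberg, K.~H{\o}gh, and A.~Hollender.
The frontier of intractability for EFX with two agents.
arXiv:2301.10354, 2023.

\bibitem{HPV}
M.~D. Hirsch, C.~H. Papadimitriou, and S.~A. Vavasis.
Exponential lower bounds for finding Brouwer fixed points.
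\emph{Journal of Complexity}, 5(4):379--416, 1989.

\bibitem{LMMS}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{EC}, 2004.

\bibitem{LTT}
D.~C. Llewellyn, C.~Tovey, and M.~Trick.
Local optimization on graphs.
\emph{Discrete Applied Mathematics}, 23(2):157--178, 1989.

\bibitem{MT}
M.~Matsumoto and N.~Tokushige.
The exact bound in the Erd\H{o}s--Ko--Rado theorem for cross-intersecting families.
\emph{Journal of Combinatorial Theory, Series A}, 52(1):90--97, 1989.

\bibitem{PR}
B.~Plaut and T.~Roughgarden.
Almost envy-freeness with general valuations.
arXiv:1707.04769, 2017.

\bibitem{ST}
P.~D. Seymour and R.~Thomas.
Graph searching and a min-max theorem for tree-width.
\emph{Journal of Combinatorial Theory, Series B}, 58(1):22--33, 1993.

\end{thebibliography}

\end{document}
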